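\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\veps}{\varepsilon}

\begin{document}

\title[Reeb graphs of polynomial functions]{Algebraic spines and the realization\\ of Reeb graphs by polynomial functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the real algebraic form of the realization problem for Reeb graphs. Our first main result states that a compact connected $n$-manifold $V$ with non-empty boundary and $H_{n-1}(V;\Z/2)\neq0$ is a regular neighborhood of a real algebraic set. Our second main result turns decompositions of a closed manifold along hypersurfaces into polynomial functions on an algebraic model of that manifold.

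We give three applications, valid in every dimension $n\geq2$: (1) a graph with prescribed regular level sets is realized by a polynomial function on a compact non-singular real algebraic set if and only if it is realized by a smooth function, (2) a graph $G$ with at least two edges is realized by a polynomial function on a model of a given closed connected manifold $M$ if and only if $\pi_1(M)$ surjects onto $\pi_1(G)$, and (3) every closed connected manifold has a model carrying a polynomial function with three critical values whose regular level sets are spheres.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The Reeb graph of a function records how the components of its level sets appear, merge, split and disappear \cite{re}. Sharko \cite{sk} asked which graphs arise in this way. For smooth functions with finitely many critical values, three forms of this question have been answered: (1) only the graph is prescribed \cite{ms}, (2) the regular level sets are prescribed as well \cite{k1,sa}, and (3) the manifold is prescribed \cite{sa} (see \cite{mi} for Morse functions). The general constructions use functions that are constant on open sets, so they say nothing about analytic functions.

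Kitazawa has asked whether such functions can be constructed in the real algebraic category, see \cite{k2} and \cite[Problem 2]{k3}. He has realized particular classes of graphs, on manifolds that are determined by the construction. Bodin, Popescu-Pampu and Sorea \cite{bps} and Savi \cite{sv} have treated the related problem for projections of algebraic domains, in the generic case. In this article we answer Kitazawa's question for arbitrary graphs and arbitrary level sets. We also answer it for an arbitrary prescribed manifold, as soon as the graph has more than one edge.

Approximation of Morse functions cannot give such results. By Lusternik--Schnirelmann theory, a function with isolated critical points on the $n$-torus has at least $n+1$ critical values, whereas a graph with two edges allows at most three. We must therefore produce singular level sets that carry all the topology of the manifold, and keep control of them under algebraic approximation.

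\subsection{Algebraic setting}
Throughout, $n\geq2$, {\em smooth} means $C^\infty$, and homology has coefficients in $\Z/2$. A {\em model} of a closed $n$-manifold $M$ is a compact non-singular real algebraic set $X$ diffeomorphic to $M$. A function on $X$ is {\em regular} if it is a quotient of polynomials whose denominator has no zeros on $X$. The graph of a regular function is again a model of $M$, on which the function becomes a coordinate. Thus, regular and polynomial functions are interchangeable when only $M$ is fixed.

We call $X$ {\em saturated} if each class in $H_{n-1}(X)$ is represented by an algebraic subset. Every closed manifold has a saturated model (see \S\ref{hyp}).

\subsubsection{Reeb graphs}
By a {\em graph} we mean a finite connected graph $G$ with at least one edge, together with a continuous function $h:G\to\R$ that is injective on each closed edge. Multiple edges are allowed. A {\em leaf} is a vertex of degree one.

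Let $f$ be a non-constant smooth function with finitely many critical values on a closed connected manifold. A {\em contour} of $f$ is a connected component of a level set. The space of contours, with the function induced by $f$, is a graph whose vertices are the contours that contain a critical point \cite{sa}. It is the {\em Reeb graph} of $f$. We say that $f$ {\em realizes} $(G,h)$ if its Reeb graph is isomorphic to $G$ by an isomorphism that takes the induced function to $h$.

A {\em decomposition of $M$ modeled on $G$} consists of pairwise disjoint closed connected hypersurfaces $F_e$, one for each edge, and compact connected $n$-dimensional submanifolds $V_v$, one for each vertex. The $V_v$ must cover $M$, have disjoint interiors and satisfy $\partial V_v=\bigsqcup_{e\ni v}F_e$.

\subsection{Algebraic spines and decompositions}
A {\em piece} of $X$ is a compact connected smooth $n$-dimensional submanifold $V\subset X$ with non-empty boundary. A {\em collar} of $\partial V$ is the image of a smooth embedding $\partial V\times[0,1]\to V$ that is the identity on $\partial V\times\{0\}$. Let $\gamma$ be a continuous function on $V$ that is smooth off its zero set and has no zeros on $\partial V$. We say that $\gamma$ is {\em collared on $V$} if every small $\eta>0$ is a regular value of $|\gamma|$ and $V\cap\{|\gamma|\geq\eta\}$ is a collar of $\partial V$. The zero set of $\gamma$ is then a spine of $V$.

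\begin{thm}[Algebraic spines]\label{spine}
Let $X$ be saturated and let $V\subset X$ be a piece with $H_{n-1}(V)\neq0$. Then there exists a regular function $a\geq0$ on $X$ that is collared on $V$ and has all its zeros in $\Int(V)$.
\end{thm}

The hypothesis holds whenever $\partial V$ is disconnected. The closest earlier result is due to Akbulut and King \cite{ak1}. They cut $V$ into discs and a collar by spheres in general position, and we follow this idea. They then get rid of the discs by adding handles, which changes $V$. Our new step absorbs the discs into the collar without changing $V$.

\begin{thm}[Realization of decompositions]\label{main}
Let $(G,h)$ be a graph and let $\{V_v,F_e\}$ be a decomposition, modeled on $G$, of a saturated model $X$. Assume that for each leaf $v$ either $V_v$ is a disc or $H_{n-1}(V_v)\neq0$. Then there exists a regular function $f$ on $X$ such that:
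\begin{itemize}
\item[(i)] $f$ realizes $(G,h)$.
\item[(ii)] An ambient isotopy takes each $F_e$ to a contour over an interior point of $e$.
\item[(iii)] If $V_v$ is a disc, the contour over $v$ is a point.
\end{itemize}
\end{thm}

Nothing is assumed at the other vertices. The condition at the leaves cannot simply be dropped (Remark \ref{sharp}).

\subsection{Applications}

\subsubsection{Graphs with prescribed level sets}
Here the algebraic category is as flexible as the smooth one.

\begin{thm}[Prescribed level sets]\label{levels}
Let $(G,h)$ be a graph and let $F_e$ be a closed connected $(n-1)$-manifold for each edge $e$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] A polynomial function on a compact non-singular real algebraic set of dimension $n$ realizes $(G,h)$, with contours diffeomorphic to $F_e$ over the interior of each edge $e$.
\item[(ii)] A smooth function on a closed $n$-manifold does the same.
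\item[(iii)] For each vertex $v$ the manifold $\bigsqcup_{e\ni v}F_e$ bounds a compact manifold.
\end{itemize}
\end{thm}

In particular, taking spheres as the $F_e$, every graph is the Reeb graph of a polynomial function in every dimension $n\geq2$.

\subsubsection{Graphs on a prescribed manifold}

\begin{thm}[Prescribed manifold]\label{manifold}
Let $M$ be a closed connected $n$-manifold and let $(G,h)$ be a graph with at least two edges. The following conditions are equivalent:
\begin{itemize}
\item[(i)] A polynomial function on some model of $M$ realizes $(G,h)$.
\item[(ii)] A smooth function on $M$ realizes $(G,h)$.
\item[(iii)] There exists an epimorphism $\pi_1(M)\to\pi_1(G)$.
\end{itemize}
If they hold, every saturated model of $M$ carries a regular function that realizes $(G,h)$.
\end{thm}

In both theorems the equivalence of (ii) and (iii) goes back to Saeki \cite{sa}, and the new assertion is (i). The graph with one edge is covered by Theorem \ref{levels}, but we do not determine all the manifolds on which it is realized by a polynomial.

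\subsubsection{Functions with spherical level sets}
The next statement should be compared with Reeb's sphere theorem.

\begin{cor}[Three critical values]\label{three}
Every closed connected $n$-manifold has a model $X$ with a polynomial function $f:X\to[-1,1]$ whose critical values are $-1,0,1$, such that $f^{-1}(\pm1)$ are points, $f^{-1}(0)$ is connected and $f^{-1}(t)$ is diffeomorphic to ${\mathbb S}^{n-1}$ for $0<|t|<1$.
\end{cor}

\subsection{Structure of the article}
Section \ref{s2} collects tools on line bundles, collared functions and triangulations. Theorem \ref{spine} is proved in Section \ref{s3} and Theorem \ref{main} in Section \ref{s4}. The three applications are deduced in Section \ref{s5}.

\section{Preliminaries}\label{s2}

We fix a compact non-singular real algebraic set $X$ of dimension $n$, with its induced Riemannian metric.

\subsection{Hypersurfaces and line bundles}\label{hyp}
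We need two classical results.

\begin{thm}[{\cite{ak2}, \cite[\S12.4]{bcr}}]\label{classical}
{\rm(i)} Given finitely many closed submanifolds in general position of a closed manifold $M$, there is a model of $M$ in which all of them are non-singular algebraic subsets.

{\rm(ii)} A closed smooth hypersurface of $X$ whose class in $H_{n-1}(X)$ is algebraic can be moved onto a non-singular algebraic subset by an arbitrarily small ambient isotopy.
\end{thm}

Classes of codimension one are represented by smooth hypersurfaces, so (i) provides saturated models.

Let $S\subset X$ be a non-singular algebraic hypersurface and let $b:=(b_1,\ldots,b_d)$ be a tuple of generators of its ideal. At each point of $S$ one of the $b_l$ generates this ideal locally and has non-zero differential, so $b/b_l$ is regular near that point. Hence, the orthogonal projection of $\R^d$ onto the line $\R b(x)$ extends to a regular map $\Pi$ on all of $X$. Its image is a Euclidean line bundle $L_S\subset X\times\R^d$, and $b$ is a section of $L_S$ that vanishes transversally and exactly on $S$.

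Locally, a smooth section of $L_S$ is $g=\gamma\nu$, where $\nu$ is a unit section. We write $\nabla g:=d\gamma\otimes\nu$. Where $g\neq0$, the critical points of $|g|$ are the zeros of $\nabla g$.

A smooth map $\theta:X\to\R^d$ can be $C^k$ approximated by polynomial maps $P$ that have the same $k$-jets as $\theta$ at finitely many given points: use Weierstrass' theorem and correct the jets by interpolation. If $\theta$ is a section of $L_S$, then $\Pi P$ is a regular section with the same properties.

\subsection{Collared functions}
We use the following consequence of Ehresmann's theorem without further mention. If a compact level set stays regular and away from the boundary in a smooth family of functions, then it moves by an ambient isotopy.

If $\gamma$ is collared on a piece $V$, then $V\cap\{|\gamma|\leq\eta\}$ is a deformation retract of $V$ for small $\eta$. The zero set of $\gamma$ in $V$ is the nested intersection of these compact sets, so it is {\em non-empty and connected}.

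\begin{lem}[Multiplication by units]\label{unit}
Let $V$ be a piece and let $\gamma$ be a regular function on $X$ with no zeros on $\partial V$.
\begin{itemize}
\item[(i)] For each $C>0$ there is $\eta>0$ with the following property. If $u>0$ is smooth and $|d\log u|\leq C$ on $V$, then $u\gamma$ has no critical points in $V\cap\{0<|\gamma|\leq\eta\}$.
\item[(ii)] If $\gamma$ is collared on $V$, so is $u\gamma$ for each smooth function $u>0$ on $V$.
\end{itemize}
\end{lem}
\begin{proof}
By \L ojasiewicz's gradient inequality \cite{lo}, there are $c>0$ and $\alpha<1$ such that $|d\gamma|\geq c|\gamma|^\alpha$ near the compact set $V\cap\{\gamma=0\}$. Thus, the differential of $\log|\gamma|$ has norm greater than $C$ where $|\gamma|$ is small and non-zero. This proves (i). For (ii), apply (i) to the family $u^s\gamma$ with $0\leq s\leq1$.
\end{proof}

\subsection{Almost linear triangulations}
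For a triangulation we denote by $\lambda_w$ the barycentric coordinate of a vertex $w$, extended by zero, and by $o_\sigma$ the barycenter of a simplex $\sigma$. The {\em Euler field} of a chart, centered at $o$, is the vector field $x\mapsto x-o$ in the coordinates of that chart.

\begin{lem}\label{triang}
Let $V$ be a piece, $S\subset\Int(V)$ a closed smooth hypersurface, $t\geq0$ a collar coordinate near $\partial V$ and $\kappa>0$. There is a smooth triangulation of $V$, with $S$ as a subcomplex, such that the closed star of each simplex $\sigma$ lies in a chart with the following properties:
\begin{itemize}
\item[(i)] If $\sigma\subset S$, then $S=\{x_n=0\}$ in this chart. If $\sigma\subset\partial V$, then $x_n=t$.
\item[(ii)] On each $n$-simplex that contains $\sigma$, the Euler field $\xi_\sigma$ centered at $o_\sigma$ satisfies
$$
|\xi_\sigma\lambda_w-(\lambda_w-\lambda_w(o_\sigma))|<\kappa\quad\text{for every vertex $w$.}
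$$
\end{itemize}
\end{lem}
\begin{proof}
Fix a smooth triangulation $K$ of $V$ with $S$ as a subcomplex. To obtain one, cut $V$ along $S$, extend a triangulation from the boundary \cite[Thm.10.6]{mu}, subdivide and glue back. Fix also a finite atlas in which $S=\{x_n=0\}$ in the charts that meet $S$, and $x_n=t$ in the charts that meet $\partial V$. After shrinking the charts slightly, their derivatives and those of their inverses are bounded.

The edgewise subdivision of order $r$ \cite{fr} cuts each $n$-simplex of $K$ into translates of finitely many fixed simplices, scaled by $1/r$. Its mesh is $O(1/r)$ and its barycentric coordinates satisfy $|d\lambda_w|=O(r)$. For large $r$ each closed star lies in a chart, and (i) holds.

Let $\tau\supset\sigma$ be an $n$-simplex of the subdivision and let $\psi:\tau\to\R^n$ be the triangulating map followed by the chart. By Taylor's formula,
$$
\psi(x)-\psi(o_\sigma)=d_x\psi(x-o_\sigma)+O(r^{-2}).
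$$
As $(d_x\psi)^{-1}$ is uniformly bounded, $\xi_\sigma$ equals $x-o_\sigma+O(r^{-2})$ in the linear structure of $\tau$. Since $\lambda_w$ is affine on $\tau$, the error in (ii) is $O(1/r)$.
\end{proof}

\section{Algebraic spines}\label{s3}

In this section $V\subset X$ is a piece and $S\subset\Int(V)$ is a non-singular algebraic hypersurface of $X$ with $[S]\neq0$ in $H_{n-1}(V)$. We take $b$ and $L_S$ as in \S\ref{hyp}. Our goal is the following.

\begin{thm}\label{section}
There exists a regular section $g$ of $L_S$ such that:
\begin{itemize}
\item[(i)] $\langle g,b\rangle>0$ on $X\setminus\Int(V)$.
\item[(ii)] $|g|$ is collared on $V$.
\item[(iii)] $g$ and $\nabla g$ have a common zero.
\end{itemize}
\end{thm}

This implies Theorem \ref{spine}. Indeed, represent a non-zero class of $H_{n-1}(V)$ by a closed hypersurface in $\Int(V)$, make it algebraic by Theorem \ref{classical}(ii), and take $a:=|g|^2$.

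\subsection{Cutting a piece into discs and collars}

\begin{prop}[Chambers]\label{chambers}
There exist finitely many polynomials $q_v$, positive on $X\setminus\Int(V)$, such that the section $g_0:=(\prod_vq_v)b$ satisfies:
\begin{itemize}
\item[(i)] At each point, the differentials of the $q_v$ that vanish there, together with the differential of a local equation of $S$ if the point lies on $S$, are linearly independent.
\item[(ii)] Every small $\eta>0$ is a regular value of $|g_0|$. For such $\eta$, each component of $V\setminus\{g_0=0\}$ meets $\{|g_0|\geq\eta\}$ either in a smooth closed disc or in a collar of one component of $\partial V$.
\end{itemize}
We call these components {\em disc chambers} and {\em collar chambers}, respectively. There is at least one disc chamber.
\end{prop}
\begin{proof}
Set $\veps:=\frac{1}{2n+2}$ and $\kappa:=\frac{\veps}{4}$, and apply Lemma \ref{triang}. Let $I$ be the set of vertices in $\Int(V)$. Let $\Sigma$ consist of the simplices with all their vertices in $I$, together with the empty set.

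\noindent{\sc Step 1.} {\em Vector fields.}
For $\sigma\in\Sigma$ consider the compact set
$$
R_\sigma:=\{x\in V:\ \lambda_v(x)\geq\veps-\kappa\text{ for }v\in\sigma,\ \ \lambda_v(x)\leq\veps+\kappa\text{ for }v\in I\setminus\sigma\}.
$$
If $\sigma\neq\varnothing$, it lies in the open star of $\sigma$. As $(n+1)(\veps+\kappa)<1$, the set $R_\varnothing$ is covered by the open stars of the vertices $w\in\partial V$. Using a partition of unity $\{\mu_w\}$ subordinate to these stars, define $\xi_\varnothing:=\sum_w\mu_w\xi_w$ near $R_\varnothing$. Then $\xi_\varnothing t=t$, and $|\xi_\varnothing\lambda_v-\lambda_v|<\kappa$ almost everywhere for $v\in I$.

We have $\lambda_v(o_\sigma)\geq2\veps$ for $v\in\sigma$ and $\lambda_v(o_\sigma)=0$ for $v\notin\sigma$. Therefore, for $\sigma\in\Sigma$ and $v\in I$, almost everywhere near the compact set $R_\sigma\cap\{|\lambda_v-\veps|\leq\kappa\}$,
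\begin{equation}\label{ae}
\xi_\sigma\lambda_v<-\kappa\ \text{ if }v\in\sigma,\qquad\xi_\sigma\lambda_v>\kappa\ \text{ if }v\notin\sigma.
\end{equation}

\noindent{\sc Step 2.} {\em The polynomials.}
For $v\in I$ the function $\lambda_v$, extended by zero, is Lipschitz on $X$. Mollify it in finitely many charts and patch the results with a partition of unity. The resulting smooth functions converge uniformly to $\lambda_v$. They eventually satisfy \eqref{ae}, with $\kappa/2$ in place of $\kappa$, on the compact sets above. Indeed, for a Lipschitz function $\lambda$, a smooth field $\xi$ and mollifiers $\varrho$, the difference $\xi(\lambda*\varrho)-(\xi\lambda)*\varrho$ tends uniformly to zero. So does the sum of the terms that involve derivatives of the partition of unity.

By $C^1$ approximation we now find polynomials $q_v$, $v\in I$, such that $|q_v-(\veps-\lambda_v)|<\kappa$ on $X$ and, on $R_\sigma\cap\{q_v=0\}$,
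\begin{equation}\label{signs}
\xi_\sigma q_v>0\ \text{ if }v\in\sigma,\qquad\xi_\sigma q_v<0\ \text{ if }v\notin\sigma.
\end{equation}
They are positive on $X\setminus\Int(V)$. Define
$$
Q_\sigma:=\{x\in V:\ q_v(x)\leq0\text{ for }v\in\sigma,\ \ q_v(x)\geq0\text{ for }v\in I\setminus\sigma\}\subset R_\sigma.
$$
If $q_v(x)\leq0$, then $\lambda_v(x)>0$. So these vertices $v$ span a face of the smallest simplex that contains $x$, and the sets $Q_\sigma$ cover $V$.

\noindent{\sc Step 3.} {\em General position.}
Fix $x\in V$ and put $J_-:=\{v:\ q_v(x)<0\}$ and $J_0:=\{v:\ q_v(x)=0\}$. For each $J\subset J_0$ we have $x\in Q_{J_-\cup J}$. Given real numbers $c_v$, $v\in J_0$, not all zero, take $J:=\{v:\ c_v>0\}$. By \eqref{signs} the form $\sum c_vd_xq_v$ is positive on $\xi_{J_-\cup J}(x)$, so it is non-zero.

Suppose $x\in S$. The smallest simplex that contains $x$ lies in $S$, and one of its vertices has $\lambda_v(x)\geq2\veps$, so $J_-\neq\varnothing$. Hence, all the simplices $J_-\cup J$ are non-empty and lie in $S$, and the vectors used above are tangent to $S$. The forms $d_xq_v$, $v\in J_0$, are thus independent on $T_xS$. This proves (i). It also shows that $Q_\sigma$ meets $S$ only if $\varnothing\neq\sigma\subset S$.

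\noindent{\sc Step 4.} {\em The chambers.}
If $\varnothing\neq\sigma\subset S$, divide $Q_\sigma$ into the halves $\{\pm x_n\geq0\}$. On each half replace $\xi_\sigma$ by the Euler field whose center is moved slightly to the same side of $S$. The inequalities \eqref{signs} persist, and the new field points out of the half along $S$.

Let $Q$ be one of these halves or one of the remaining sets $Q_\sigma$, and let $\xi$ be its vector field. Near a zero of $g_0$ in $Q$ we can write $|g_0|=y_1\cdots y_k$ on $Q$, where $y_i\geq0$ and $\xi y_i<0$. Thus, $\xi\log|g_0|\to-\infty$ as $|g_0|\to0$ in $Q$. For small $\eta$, the set $Q^\eta:=Q\cap\{|g_0|\geq\eta\}$ is therefore a compact manifold, and $\xi$ points strictly outwards along $\{|g_0|=\eta\}$.

A non-empty compact smooth domain of $\R^n$ along whose boundary an Euler field points strictly outwards is a star-shaped disc. This settles the case $Q\neq Q_\varnothing$. If $Q=Q_\varnothing$, then $Q^\eta$ contains $\{t\leq t_0\}$ for some $t_0>0$. As $\xi t=t$, every orbit in $Q^\eta\cap\{t\geq t_0\}$ runs from $\{t=t_0\}$ to $\{|g_0|=\eta\}$. So $Q^\eta$ is a collar of $\partial V$.

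The sets $Q^\eta$ exhaust $Q\setminus\{g_0=0\}$, and (ii) follows. Finally, if $v$ is a vertex of $S$, then $Q_{\{v\}}$ is a neighborhood of $v$, so there is a disc chamber.
\end{proof}

\subsection{Opposite chambers}
Put $A_0:=\{g_0=0\}$. Near a {\em double point} of $A_0$, that is, a point where exactly two sheets cross, the complement of $A_0$ consists of four quadrants. Two chambers are {\em opposite} at this point if they contain opposite quadrants.

\begin{lem}\label{forest}
The disc chambers can be numbered $C_1,\ldots,C_k$, and distinct double points $p_1,\ldots,p_k$ can be chosen, so that $C_j$ is opposite at $p_j$ to a collar chamber or to some $C_i$ with $i<j$.
\end{lem}
\begin{proof}
Let $\sim$ be the equivalence relation on chambers generated by being opposite. We first show: {\em Each equivalence class contains a collar chamber.}

Cut $V$ open along $A_0$. Each chamber $C$ becomes a compact manifold with corners. Let $B$ be the part of its boundary that lies over $A_0$. The flow used in {\sc Step 4} above identifies $B$ with $C\cap\{|g_0|=\eta\}$, so $B$ is a connected $(n-1)$-manifold. It stays connected when we delete the points that lie on three or more sheets, because these form strata of codimension at least two in $B$. Move along a generic path in $B$ and consider the chamber on the other side of $A_0$. It can change only at a double point, and there it is replaced by an opposite chamber. Hence, all the chambers adjacent to $C$ are equivalent. It follows that two chambers are equivalent if some generic path between them crosses $A_0$ an even number of times.

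Suppose that $C$ is equivalent to no collar chamber. Then every generic path from $C$ to $\partial V$ crosses $A_0$ an odd number of times. Consequently, every generic loop, and every generic arc with both ends on $\partial V$, crosses $A_0$ an even number of times. By Poincar\'e--Lefschetz duality, $[A_0]=0$ in $H_{n-1}(V)$. But $\{q_v=0\}$ bounds $\{q_v\leq0\}\subset V$, so $[A_0]=[S]\neq0$. This contradiction proves the claim.

Suppose $n\geq3$. Number the disc chambers by increasing length of the shortest chain of opposite chambers that joins them to a collar chamber, and choose the $p_j$ accordingly. The double points form a manifold of positive dimension, so the $p_j$ can be taken distinct.

Suppose $n=2$. By the claim, some disc chamber $C_1$ is opposite to a collar chamber at some point $p_1$. Resolve the crossing at $p_1$ so as to join these two chambers. The new immersed curve has the same homology class, and its complement again consists of discs and collars. The proof of the claim applies to this curve. We repeat the operation, each time at one of the remaining double points, until no disc is left.
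\end{proof}

\subsection{A degenerate double}
We next describe how to join two opposite quadrants. Use coordinates $(x,y,z)\in\R\times\R\times\R^{n-2}$. The hypersurface $\{x^2=\phi(y,z)\}$ is the double of the set $\{\phi\geq0\}$. When $0$ is a regular value of $\phi$, this is the usual equation for the double of a manifold with boundary (see \cite[Ch.VI]{sh} and \cite{cf} for the Nash category). We need a degenerate $\phi$. For $\phi=y^2$ the double is a normal crossing. We make $\phi$ negative on a ball tangent to $\{y=0\}$, and this ball becomes a passage between the quadrants $\{\pm x>|y|\}$.

Fix a smooth non-decreasing function $\beta$ with $\beta(s)=s$ for $s\leq\frac12$ and $\beta(s)=1$ for $s\geq2$. Define
$$
\ell:=y+y^2+|z|^2,\qquad\phi:=y^2\beta(\ell),\qquad\phi_\delta(y,z):=\delta^2\phi(y/\delta,z/\delta).
$$
The difference $y^2-\phi_\delta$ is a smooth multiple of $y^2$, takes values in $[0,5\delta^2]$ and is supported in $\{|(y,z)|\leq2\delta\}$. Given $r>0$, fix a smooth function $\chi:\R\to[0,1]$ supported in $(-r,r)$ and equal to $1$ near $0$. Put
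\begin{equation}\label{model}
\Gamma:=x^2-y^2+\chi(x)(y^2-\phi_\delta(y,z)).
\end{equation}

\begin{lem}\label{local}
If $\delta$ is small enough, then:
\begin{itemize}
\item[(i)] $x\,\partial_x\Gamma>0$ for $x\neq0$.
\item[(ii)] The critical set of $\Gamma$ consists of $D:=\{x=y=0\}$ and the point $(0,-\frac34\delta,0)$. The latter is non-degenerate, has index $n-1$ and has critical value $\frac{27}{256}\delta^2$.
\item[(iii)] Near each point of $D$ there is $c>0$ such that $|d\Gamma|\geq c(|x|+|y|)\,|(x,y,z)|^3$.
\end{itemize}
\end{lem}
\begin{proof}
We have $\partial_x\Gamma=2x+\chi'(x)\,O(\delta^2)$ and $\chi'=0$ near $0$, which gives (i). Near $\{x=0\}$ we have $\Gamma=x^2-\phi_\delta$. After rescaling, it is enough to prove (ii) and (iii) for $x^2-\phi$, with $\delta=1$.

Let $E:=y\partial_y+z\cdot\partial_z$. Where $\ell>0$ and $y\neq0$,
$$
E\phi=2\phi+y^2\beta'(\ell)(\ell+y^2+|z|^2)>0.
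$$
Where $\ell<\frac12$ we have $\phi=y^3+y^4+y^2|z|^2$, so
$$
\partial_y\phi=y(3y+4y^2+2|z|^2),\qquad\partial_z\phi=2y^2z.
$$
Thus, the only critical point of $\phi$ with $y\neq0$ is $(-\frac34,0)$. It is a non-degenerate minimum, with value $-\frac{27}{256}$. This proves (ii).

At a point of $D$ with $z\neq0$ we have $\beta(\ell)>0$, so $|d\Gamma|\geq c(|x|+|y|)$ nearby. Near the origin, $|d\Gamma|\geq c(|x|+|y|w)$, where
$$
w:=\big|3y+4y^2+2|z|^2\big|+|y||z|.
$$
If $|y|\geq|z|^2$, then $w\geq|y|/2$. If $|y|\leq|z|^2/2$, then $w\geq|z|^2/2$. In the remaining case $w\geq|z|^3/2$. So $w\geq c|(y,z)|^3$ near the origin, and (iii) follows.
\end{proof}

\subsection{Absorbing the discs}

\begin{proof}[Proof of Theorem {\rm\ref{section}}]
We take $g_0$ from Proposition \ref{chambers} and $p_1,\ldots,p_k$ from Lemma \ref{forest}, and proceed in four steps.

\noindent{\sc Step 1.} {\em A smooth section.}
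Around the points $p_j$ choose pairwise disjoint charts $(x,y,z)$ centered at $p_j$, and unit sections $\nu$ of $L_S$, such that $g_0=(x^2-y^2)\nu$. We arrange that $\{\pm x>|y|\}$ are the two quadrants provided by Lemma \ref{forest}.

Take $r>0$ so small that each chart contains the box $\{|x|,|y|,|z|\leq3r\}$ and that $\eta_0:=4r^2$ has two further properties: $|g_0|>\eta_0$ on $X\setminus\Int(V)$, and Proposition \ref{chambers}(ii) holds for all $\eta\leq\eta_0$. Take $\delta<r/2$ as in Lemma \ref{local}. Define $g_1:=\Gamma\nu$ on the boxes and $g_1:=g_0$ elsewhere. On the support of $g_1-g_0$ both sections have norm less than $\eta_0$, so
$$
\{|g_1|\geq\eta_0\}=\{|g_0|\geq\eta_0\}.
$$

Fix $0<\eta_1<\frac{27}{256}\delta^2$. We claim: {\em $V\cap\{|g_1|\geq\eta\}$ is a collar of $\partial V$ for $0<\eta\leq\eta_1$.}

By Lemma \ref{local}(ii), the function $|g_1|$ has exactly $k$ critical points in $\{0<|g_1|\leq\eta_0\}$, one in each box. They have index $n-1$ and lie above the level $\eta_1$. By Morse theory, $V\cap\{|g_1|\geq\eta\}$ is obtained from $V\cap\{|g_0|\geq\eta_0\}$ by attaching $k$ handles of index one. By Lemma \ref{local}(i), we can choose a gradient-like field tangent to the line through each critical point in the $x$-direction. This line reaches the level $\eta_0$ inside the box, once in each of the quadrants $\{\pm x>|y|\}$. Hence, the $j$th handle joins the disc in $C_j$ to the collar or to an earlier disc. A boundary connected sum with a disc does not change a manifold, so the claim follows by induction on $j$.

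\noindent{\sc Step 2.} {\em A gradient estimate.}
Let $m:=(m_1,\ldots,m_N)$ be the tuple formed by the regular functions $\prod_vq_v$ and $b_l\prod_{v\neq w}q_v$, for all $l$ and $w$. Consider a point of $A_0$ where the sheets have local equations $y_1,\ldots,y_s$. Near it, the $m_i$ generate the same ideal of smooth functions as the products of $s-1$ of the $y_i$. So $\{m=0\}$ is the set of points that lie on at least two sheets, and $|m|$ is locally comparable to $|\nabla g_0|$. In the boxes, the $m_i$ generate the ideal $(x,y)$.

Let $\rho$ be the distance to $\{p_1,\ldots,p_k\}$ and let $T:=\{|g_1|\leq\eta_1\}$, a compact subset of $\Int(V)$. There is $c>0$ such that
\begin{equation}\label{grad}
|\nabla g_1|\geq c\,|m|\rho^3\quad\text{on $T$.}
\end{equation}
It suffices to check this near each point of $T$. It is clear where $\nabla g_1\neq0$. The zeros of $\nabla g_1$ in $T$ lie in $\{m=0\}$. For those in a box we use Lemma \ref{local}(iii), and near the others $g_1=g_0$.

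\noindent{\sc Step 3.} {\em Algebraic approximation.}
As in Tougeron's theory of finite determinacy \cite{to}, we perturb only within the square of the ideal generated by the $m_i$. By \eqref{model}, the section $g_1-g_0$ is supported in the boxes and is there a smooth multiple of $y^2$. Thus,
$$
g_1=g_0+\sum_{i,j}m_im_j\theta_{ij}
$$
for some smooth sections $\theta_{ij}$ of $L_S$. Given $\tau>0$, choose regular sections $\Theta_{ij}$ such that $\zeta_{ij}:=\Theta_{ij}-\theta_{ij}$ has $C^4$ norm less than $\tau$ and zero $3$-jet at $p_1,\ldots,p_k$. The section
$$
g:=g_0+\sum_{i,j}m_im_j\Theta_{ij}
$$
is regular. By Taylor's formula, $|\zeta_{ij}|+|\nabla\zeta_{ij}|\leq C\tau\rho^3$, where $C$ does not depend on $\tau$. Hence,
\begin{equation}\label{error}
|\nabla(g-g_1)|\leq C'\tau\,|m|\rho^3,
\end{equation}
where $C'$ does not depend on $\tau$ either. We fix $\tau$ so small that $C'\tau<c$ and $|g-g_1|<\eta_1/2$ on $X$.

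\noindent{\sc Step 4.} {\em Properties of $g$.}
Put $g^s:=g_1+s(g-g_1)$ for $0\leq s\leq1$. Then $\{|g^s|\leq\eta_1/2\}\subset T$. By \eqref{grad} and \eqref{error}, every zero of $\nabla g^s$ in $T$ lies in $\{m=0\}$, and $g^s$ vanishes on that set. So every number in $(0,\eta_1/2]$ is a regular value of every $|g^s|$. Together with {\sc Step 1}, this proves (ii).

On $X\setminus\Int(V)$ the section $g_1=g_0$ is a positive multiple of $b$, and $|g-g_1|<|g_1|$. This gives (i). Finally, $g$ and $\nabla g$ vanish at $p_1$.
\end{proof}

\section{Realization of decompositions}\label{s4}

We keep the hypotheses of Theorem \ref{main}. For a vertex $v$, let $\partial_+V_v$ be the union of the $F_e$ such that $h$ increases along $e$ when we leave $v$. Let $\partial_-V_v$ be the rest of $\partial V_v$.

\subsection{The function near one vertex}

\begin{lem}\label{vertex}
For each vertex $v$ there exist regular functions $a_v\geq0$ and $\gamma_v$ on $X$ such that:
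\begin{itemize}
\item[(i)] The zero set $A_v$ of $a_v$ lies in $\Int(V_v)$ and equals $V_v\cap\{\gamma_v=0\}$. The quotient $a_v/\gamma_v$ extends smoothly to $V_v$.
\item[(ii)] $\gamma_v$ is collared on $V_v$, and $\pm\gamma_v>0$ on $\partial_\pm V_v$.
\item[(iii)] $\gamma_v$ has a critical point in $A_v$. If $V_v$ is a disc, $A_v$ is a point.
\end{itemize}
\end{lem}
\begin{proof}
{\sc Case 1.} {\em One of the sets $\partial_\pm V_v$ is empty.} If $V_v$ is a disc, let $a_v$ be the squared distance to an interior point. It is collared by the disc theorem of Palais and Cerf. Otherwise $H_{n-1}(V_v)\neq0$: by hypothesis if $v$ is a leaf, and because $\partial V_v$ is disconnected if it is not. We then take $a_v$ from Theorem \ref{spine}. In both situations $\gamma_v:=\pm a_v$, with the appropriate sign, has the stated properties.

{\sc Case 2.} {\em Both sets $\partial_\pm V_v$ are non-empty.} Push $\partial_-V_v$ into $\Int(V_v)$ and make it algebraic by Theorem \ref{classical}(ii). The resulting hypersurface $S$ separates $\partial_-V_v$ from $\partial_+V_v$ in $V_v$, so $[S]\neq0$ in $H_{n-1}(V_v)$. Let $g$ be the section given by Theorem \ref{section}.

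The section of $L_S$ that equals $\pm b/|b|$ on the side of $\partial_\pm V_v$ extends to a smooth unit section over $V_v$. Approximate it on $V_v$ by a regular section $\theta$, and define $a_v:=|g|^2$ and $\gamma_v:=\langle g,\theta\rangle$. Then $\gamma_v^2=|\theta|^2a_v$, and $\theta$ has no zeros on $V_v$. This gives (i) and, by Lemma \ref{unit}(ii), shows that $\gamma_v$ is collared. The remaining assertions follow from parts (i) and (iii) of Theorem \ref{section}.
\end{proof}

\subsection{The global function}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
{\sc Step 1.} {\em A smooth function.}
Choose $\eta>0$ so small that the defining property of a collared function holds, for every $\gamma_v$, at all levels in $(0,\eta]$. We also require $2\eta<|h(v)-h(w)|$ for adjacent vertices $v,w$. Put $N_v:=V_v\cap\{|\gamma_v|\leq\eta\}$.

The closure of $X\setminus\bigcup_vN_v$ is a disjoint union of products $Z_e\cong F_e\times[0,1]$, each formed by two collars glued along $F_e$. Define $f_0:=h(v)+\gamma_v$ near $N_v$. If $e$ joins $v$ and $w$, with $h(v)<h(w)$, then $f_0$ takes the values $h(v)+\eta<h(w)-\eta$ on the two ends of $Z_e$. Near both ends it increases in the direction from the first to the second. So $f_0$ extends over each $Z_e$ without critical points. The resulting smooth function on $X$ has no critical points outside $A:=\bigcup_vA_v$.

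\noindent{\sc Step 2.} {\em Algebraic approximation.}
The sets $A_v$ are pairwise disjoint, so the functions
$$
a:=\prod_va_v,\qquad\omega_v:=\frac{\prod_{w\neq v}a_w}{\sum_{v'}\prod_{w\neq v'}a_w},\qquad f_*:=\sum_v\omega_v\cdot(h(v)+\gamma_v)
$$
are regular on $X$. Near $A_v$, the functions $1-\omega_v$ and $\omega_w$, $w\neq v$, are smooth multiples of $a$. Hence, $(f_0-f_*)/a$ extends smoothly to $X$. Approximate it in the $C^1$ topology by a polynomial $P$, and define the regular function $f:=f_*+aP$. Then $f=f_0+a\zeta$, where $\zeta$ is as $C^1$ small as we wish.

Put $f_s:=f_0+sa\zeta$ for $0\leq s\leq1$. On $N_v$ we have
\begin{equation}\label{near}
f_s-h(v)=u_s\gamma_v,\qquad u_s:=1+s\zeta\frac{a}{\gamma_v}.
\end{equation}
By Lemma \ref{vertex}(i), $u_s$ is smooth on $V_v$, and we may assume that $u_s>\frac12$ and $|d\log u_s|\leq1$ there. By Lemma \ref{unit}(i), there is an open neighborhood $U$ of $A$, independent of $\zeta$, such that no $f_s$ has a critical point in $U\setminus A$. If $\zeta$ is small enough, the same holds on the compact set $X\setminus U$. Thus, {\em no $f_s$ has a critical point outside $A$}.

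\noindent{\sc Step 3.} {\em The Reeb graph of $f$.}
By \eqref{near}, the sets $N_v\cap\{|f_s-h(v)|\leq\eta/2\}$ lie in $\Int(N_v)$. By {\sc Step 2}, they move by an isotopy. Call $N_v'$ the one with $s=1$. The closure of $X\setminus\bigcup_vN_v'$ is again a disjoint union of products $Z_e'\cong F_e\times[0,1]$, with $F_e$ as a slice. On $Z_e'$ the function $f$ has no critical points, and it takes the values $h(v)+\eta/2$ and $h(w)-\eta/2$ on the two ends. On $N_v'\setminus A_v$ the function $|f-h(v)|$ is a proper submersion onto $(0,\eta/2]$.

It follows that $X\setminus A$ is a disjoint union of open sets $U_e\supset Z_e'$, and that $f:U_e\to(h(v),h(w))$ is a trivial bundle whose fibers are isotopic to $F_e$ in $U_e$. Define $\pi:X\to G$ by $\pi(A_v):=v$ and $\pi|_{U_e}:=(h|_e)^{-1}\circ f$. This map is continuous and surjective, and $f=h\circ\pi$. Its fibers are compact. They are also connected, because the $F_e$ are connected and each $A_v$ is the zero set of a collared function.

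Each level set of $f$ is a finite union of fibers of $\pi$, so these fibers are exactly the contours of $f$. As $X$ is compact, $\pi$ identifies the space of contours with $G$. By Lemma \ref{vertex}(iii) and \eqref{near}, the contours that contain a critical point are exactly the $A_v$. This proves (i). We have obtained (ii) along the way, and (iii) is part of Lemma \ref{vertex}.
\end{proof}

\begin{remark}\label{sharp}
Let $v$ be a leaf and let $V_v$ be acyclic but not contractible, for instance the Poincar\'e homology sphere minus an open disc. Then no regular function satisfies (i) and (ii) of Theorem \ref{main}. Indeed, the contour over $v$ would be a connected component of a compact algebraic set, and homotopy equivalent to $V_v$. Such a set has a non-zero fundamental class modulo $2$ \cite[Ch.11]{bcr}. Being acyclic, it would be a point, and $V_v$ would be contractible. For smooth functions there is no such obstruction \cite{sa}.
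\end{remark}

\section{Applications}\label{s5}

\subsection{Prescribed level sets}

\begin{proof}[Proof of Theorem {\rm\ref{levels}}]
Clearly (i) implies (ii). Under (ii), the preimage of a small closed neighborhood of $v$ in $G$ is a compact manifold with boundary $\bigsqcup_{e\ni v}F_e$, so (iii) holds.

Assume (iii), and choose compact manifolds $V_v$ with $\partial V_v=\bigsqcup_{e\ni v}F_e$. After taking connected sums, we may suppose that they are connected. If $v$ is a leaf, replace $V_v$ by $V_v\#\R{\mathbb P}^n$, so that $H_{n-1}(V_v)\neq0$. Gluing along the $F_e$ gives a closed manifold with a decomposition modeled on $G$. Apply Theorem \ref{main} to a saturated model of this manifold, and replace the model by the graph of the resulting regular function.
\end{proof}

\subsection{Prescribed manifold}
We need the following topological lemma. Its first step, the relation between free quotients and non-separating hypersurfaces, is classical \cite{ja}.

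\begin{lem}\label{decomp}
Let $M$ be a closed connected $n$-manifold and let $G$ be a graph with at least two edges. If there is an epimorphism $\pi_1(M)\to\pi_1(G)$, then $M$ has a decomposition modeled on $G$ in which $V_v$ is a disc for every leaf $v$.
\end{lem}
\begin{proof}
Let $k$ be the rank of $\pi_1(G)$. Realize the epimorphism by a map from $M$ to a wedge of $k$ circles that is transversal to one point in each circle. The components of the preimages of these points are two-sided hypersurfaces. Up to homotopy, the map factors through their dual graph, so the fundamental group of this graph has rank at least $k$. Choosing $k$ of its edges outside a spanning tree, we obtain disjoint connected two-sided hypersurfaces $H_1,\ldots,H_k$ with connected complement. Let $M'$ be $M$ cut open along them.

Fix a spanning tree $T$ of $G$ and a vertex $v_0$ of degree at least two in $G$. Assign the $H_i$ to the $k$ edges outside $T$. Label the two copies of $H_i$ in $\partial M'$ by the two endpoints of the corresponding edge.

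Let $v\neq v_0$ be a terminal vertex of $T$, joined to $w$ by the edge $e$ of $T$. Remove from $M'$ a small interior disc and thin collars of the boundary components labeled $v$. Join these collars to the disc, one at a time, by removing thin tubes. Each tube connects two different boundary components of what remains, so the remainder stays connected. After rounding corners, let $V_v$ be the part removed and let $F_e$ be its frontier, which is connected. Label $F_e$ by $w$, replace $M'$ by the remainder, and delete $v$ and $e$ from $T$.

Repeat this until only $v_0$ is left, and let $V_{v_0}$ be the last remainder. If $v$ is a leaf of $G$, no boundary component is ever labeled $v$, so $V_v$ is a disc.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{manifold}}]
Again (i) implies (ii). Assume (ii). Choose a spanning tree of $G$ and one regular contour over each of the remaining edges. These are two-sided hypersurfaces. Their complement is connected, because it is the preimage of a connected set under a closed map with connected fibers. Collapse the complement of their tubular neighborhoods to a point, and project each tubular neighborhood onto a circle. We obtain a map to a wedge of circles that induces an epimorphism $\pi_1(M)\to\pi_1(G)$.

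Under (iii), Lemma \ref{decomp} and Theorem \ref{main} give a regular function that realizes $(G,h)$ on any saturated model of $M$. Passing to its graph proves (i).
\end{proof}

\subsection{Spherical level sets}

\begin{proof}[Proof of Corollary {\rm\ref{three}}]
Let $G:=[-1,1]$, with vertices $-1,0,1$, and let $h$ be the identity. In a saturated model take two disjoint discs as $V_{-1}$ and $V_1$, and the closure of their complement as $V_0$. Apply Theorem \ref{main} and pass to the graph of the resulting function.
\end{proof}

\end{document}
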